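\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global product structure]{A short proof of global product structure for uniformly quasiconformal Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that a transitive Anosov diffeomorphism which is uniformly quasiconformal on a two-dimensional unstable distribution has globally defined stable holonomy, and hence global product structure. The proof derives a uniform H\"older estimate for holonomies from Brouwer's fixed point theorem and the classical distortion theorem for quasiconformal maps. It works for $C^1$ diffeomorphisms and in every unstable dimension at least two.
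\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed Riemannian manifold. A diffeomorphism $f$ of $M$ is \textit{Anosov} if $TM$ is the direct sum of two $Df$-invariant subbundles $E^s$ and $E^u$, and some positive iterate of $Df$ uniformly contracts the first and uniformly expands the second. These subbundles are tangent to the stable and unstable foliations $W^s$ and $W^u$. Conjecturally, the only such maps, up to topological conjugacy, are the algebraic ones on infra-nilmanifolds.

One says that $f$ has \textit{global product structure} if, in the universal cover of $M$, each stable leaf meets each unstable leaf exactly once. Most partial solutions of the conjecture pass through this property; see for instance \cite{fra70,ham14}. It follows once the stable holonomy is \textit{globally defined}, meaning that for $y\in W^s(x)$ the whole of $W^u(x)$ can be slid along stable leaves onto $W^u(y)$. The difficulty is that an unstable disc might become infinitely large while sliding a finite distance. Brin \cite{bri77} ruled this out under a pinching condition on the spectrum of $f$.

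We work under a pointwise condition instead. The map $f$ is \textit{uniformly $u$-quasiconformal} if $\dim E^u\ge2$ and there is a constant $K$ such that
\begin{equation}\label{eq:K}
\|Df^n v\|\le K\|Df^n w\|
\end{equation}
for all $n\in\mathbb Z$, all $x\in M$ and all unit vectors $v,w\in E^u(x)$. It is \textit{uniformly quasiconformal} if both $f$ and $f^{-1}$ have this property. For such maps, global product structure leads to a smooth classification.

\begin{theorem}[Kalinin--Sadovskaya \cite{ks03}]\label{thm:ks}
A transitive $C^\infty$ uniformly quasiconformal Anosov diffeomorphism with global product structure is $C^\infty$-conjugate to an affine Anosov automorphism of a finite factor of a torus.
\end{theorem}

When the invariant distributions have dimension at least three, Kalinin and Sadovskaya also proved that the holonomies are globally defined. They start from an invariant conformal structure and a non-stationary linearization \cite{sad05}, in which holonomies are conformal and so, by Liouville's theorem, M\"obius. An argument of Ghys \cite{ghy95} then excludes poles. Zhang \cite[Theorem 1.2]{zha23} proved that the stable holonomy is globally defined for transitive $C^\infty$ uniformly $u$-quasiconformal Anosov diffeomorphisms with $\dim E^u=2$. In that proof Liouville's theorem is replaced by the vanishing of a Schwarzian derivative, obtained as in \cite{ghy95} from a Markov partition, an invariant measure and a covering argument. More recently, for holomorphic Anosov diffeomorphisms of complex codimension one, Zhang \cite{zha26} dispensed with Markov partitions and with transitivity by showing that an invariant connection is flat. All these proofs first identify the holonomies as M\"obius or linear maps in suitable coordinates.

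The purpose of this note is to show that no such identification is needed. We prove Zhang's theorem directly, in the following form.

\begin{theorem}\label{thm:main}
Let $f$ be a transitive $C^1$ uniformly $u$-quasiconformal Anosov diffeomorphism of a closed manifold. Then the stable holonomy of $f$ is globally defined, and $f$ has global product structure.
\end{theorem}

Together with Theorem \ref{thm:ks}, this recovers the classification of \cite{ks03,zha23} with no division into cases according to dimension.

\begin{corollary}
The hypothesis of global product structure can be omitted from Theorem \ref{thm:ks}.
\end{corollary}

The key observation is that the image of a small ball under a holonomy cannot \emph{contain} a large ball. Otherwise some holonomy would compress a ball into itself, and it would have a fixed point without being the identity. Quasiconformality turns this bound on inscribed balls into a bound on diameters. A small unstable ball therefore stays small however far it slides, and the theorem follows.

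Beyond textbook facts on Anosov diffeomorphisms and on the topology of $\mathbb R^k$, the only result we use is the local distortion theorem for quasiconformal maps of Euclidean balls. In particular, the proof of Theorem \ref{thm:main} uses no result of \cite{ghy95,ks03,sad05,zha23,zha26}. Several of its steps follow known patterns. Bounding the dilatation of a holonomy by iterating up to unit scale (Lemma \ref{lem:qc}) is a method found in Ghys \cite{ghy95} and Butler--Xu \cite{bx18}, and for smooth $f$ that lemma also follows from \cite{sad05}. Playing dense leaves against trivial holonomy (Lemma \ref{lem:inradius}) is familiar from the codimension-one theory \cite{fra70}. The summation in Proposition \ref{prop:holder} is the Hardy--Littlewood argument, in the form used by Gehring and Martio \cite{gm85}. The passage from global holonomy to global product structure is standard, and we include it for completeness.

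\medskip

\noindent\textbf{Organization of this paper.} Section 2 fixes notation and states the distortion theorem. Section 3 proves the H\"older estimate for holonomies, and Section 4 deduces Theorem \ref{thm:main} from it.

\section{Geometric preliminaries}

From now on $f$ is as in Theorem \ref{thm:main} and $k=\dim E^u\ge 2$. Passing to a component of $M$ and its first return map, we assume that $M$ is connected. Transitivity then implies that every stable leaf is dense \cite[Theorem 5.10.3]{bs02}.

Leaves always carry their intrinsic topology and distance. They are complete length spaces homeomorphic to Euclidean spaces. We write $d$ for the distance in unstable leaves, $d^s$ for the distance in stable leaves, and $B(x,r)$ and $\overline B(x,r)$ for the open and closed balls in $W^u(x)$.

Choose an adapted Riemannian metric and multiply it by a large constant. This only changes the value of $K$ in \eqref{eq:K}. By the stable manifold theorem and the local product structure \cite[Chapter 5]{bs02}, there are then $1<\lambda\le\Lambda$ and $\varepsilon>0$ with the following properties.

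\begin{itemize}
\item[(P1)] On unstable leaves $\lambda\, d(x,z)\le d(fx,fz)\le\Lambda\, d(x,z)$, and on stable leaves $d^s(fx,fy)\le\lambda^{-1}d^s(x,y)$.
\item[(P2)] For each $x$ there is a $2$-bi-Lipschitz chart $\phi_x:B(x,1)\to\mathbb R^k$ with $\phi_x(x)=0$, whose image contains $\{|v|<1/2\}$.
\item[(P3)] If $d^s(x,y)\le\varepsilon$, sliding along local stable manifolds defines a continuous injection $\pi_{xy}:B(x,1/2)\to B(y,1)$ with $\pi_{xy}(x)=y$. As $d^s(x,y)\to0$, both $d^s(z,\pi_{xy}z)$ and $d(y,\pi_{xy}z)-d(x,z)$ tend to $0$, uniformly in $x,y,z$.
\end{itemize}

By a \textit{holonomy} we mean a continuous injection $h$ from an open subset of an unstable leaf into an unstable leaf, such that $hz\in W^s(z)$ for all $z$ and $d^s(z,hz)$ is locally bounded. The maps $\pi_{xy}$ are examples. Holonomies are open maps, by invariance of domain. Their inverses, their compositions and their conjugates by powers of $f$ are again holonomies.

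\begin{lemma}\label{lem:unique}
Two holonomies $g,h$ on a connected open set that agree at one point are equal.
\end{lemma}

\begin{proof}
The set where they agree is closed, so we check that it is open. By transversality there is $\alpha>0$ such that two points which are $\alpha$-close for both $d$ and $d^s$ coincide. Suppose $gx=hx$. Since $d^s(gz,hz)$ is bounded near $x$, there is $n$ with $d^s(f^ngz,f^nhz)<\alpha$ for all $z$ near $x$. By continuity, $d(f^ngz,f^nhz)<\alpha$ on a smaller neighborhood of $x$, and there $gz=hz$.
\end{proof}

In particular, if $h$ is a holonomy and $hx=y$, then for all large $n$
\begin{equation}\label{eq:local}
f^n\circ h\circ f^{-n}=\pi_{f^nx,f^ny}\quad\text{on } B(f^nx,1/2),
\end{equation}
because both sides are defined on this ball and agree at its center. So the germ of $h$ at $x$ is the usual stable holonomy from $x$ to $y$. The first assertion of Theorem \ref{thm:main} is that, for every $y\in W^s(x)$, this germ extends to a holonomy $h_{xy}:W^u(x)\to W^u(y)$.

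We next recall the quasiconformal counterpart of Koebe's distortion theorem. It is contained in \cite[Theorem 2.4]{vai81} and in \cite[Theorem 11.14]{hei01}; for the equivalence of the various definitions of quasiconformality see \cite[Section 34]{vai71}.

\begin{theorem}[Distortion theorem]\label{thm:dist}
Given $k\ge2$ and $H\ge1$, there is an increasing homeomorphism $\eta_0$ of $[0,\infty)$ with the following property. Let $G:\{v\in\mathbb R^k:|v|<R\}\to\mathbb R^k$ be a continuous injection such that, at every point $a$,
\[
\limsup_{s\to0}\frac{\max_{|b-a|=s}|G(b)-G(a)|}{\min_{|b-a|=s}|G(b)-G(a)|}\le H .
\]
Then $|G(b)-G(0)|\le\eta_0(|b|/|c|)\,|G(c)-G(0)|$ whenever $|b|,|c|<R/2$ and $c\ne0$.
\end{theorem}

We call a homeomorphism $g$ between open subsets of unstable leaves \textit{$H$-quasiconformal} if, for every $x$ in its domain and every $w$ close enough to $x$,
\[
d(x,z)\le4\,d(x,w)\quad\Longrightarrow\quad d(gx,gz)\le H\,d(gx,gw).
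\]
The factor $4$ is there to absorb the distortion of the charts.

\begin{corollary}\label{cor:dist}
For each $H\ge 1$ there is an increasing homeomorphism $\eta_H$ of $[0,\infty)$ such that every $H$-quasiconformal map $g$ from a ball $B(x,r)$, $r\le1$, into a ball $B(y,1)$ satisfies
\[
\frac{d(gx,gz)}{d(gx,gw)}\le\eta_H\Big(\frac{d(x,z)}{d(x,w)}\Big)
\qquad\text{for } z,w\in\overline B(x,r/10),\ w\ne x .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:dist} to $G=\phi_y\circ g\circ\phi_x^{-1}$, with $R=r/2$ and with $4H$ in place of $H$, and put $\eta_H(t)=4\eta_0(4t)$.
\end{proof}

\section{Distortion of holonomies}

The constants in this section depend only on $f$ and the metric. They do not depend on how far a holonomy moves points along the stable leaves. The first lemma is the only place where transitivity is used, and the second is the only place where \eqref{eq:K} is used. Put $\theta=\log\lambda/\log\Lambda>0$.

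\begin{lemma}\label{lem:inradius}
There is $C_0$ such that, if a holonomy $h$ maps $B(y,\rho)$ into $B(x,r)$ and $0<\rho\le2$, then $\rho\le C_0r^\theta$.
\end{lemma}

\begin{proof}
We first find $\delta>0$ such that, for any $p,q\in M$, some holonomy maps $B(p,\delta)$ into $B(q,1/5)$. Since $W^s(p)$ is dense, it meets $B(q,1/10)$ at a point $p'$. Transverse intersections persist and $M\times M$ is compact, so $p'$ can be chosen with $d^s(p,p')$ bounded independently of $p$ and $q$. Hence there is $m$, independent of $p$ and $q$, with $d^s(f^mp,f^mp')\le\varepsilon$ and $\lambda^{-m}\le1/10$. Put $\delta=\Lambda^{-m}/2$. Then $f^{-m}\circ\pi_{f^mp,f^mp'}\circ f^m$ maps $B(p,\delta)$ into $B(p',1/10)\subset B(q,1/5)$.

Now let $n\ge0$ be the least integer with $\lambda^n\rho\ge1$, and put $p=f^nx$ and $q=f^ny$. The holonomy $f^n\circ h\circ f^{-n}$ maps $B(q,1)$ into $B(p,\Lambda^nr)$. If $\Lambda^nr\le\delta$, composition gives a holonomy
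\[
g:B(q,1)\to B(q,1/5).
\]
The closed disc $\phi_q^{-1}\{|v|\le2/5\}$ contains $B(q,1/5)$, so $g$ maps it into itself and has a fixed point by Brouwer's theorem. By Lemma \ref{lem:unique}, $g$ is the identity of $B(q,1)$, which is absurd. Thus $\Lambda^{-n}<r/\delta$, and
\[
\rho\le2\lambda^{1-n}=2\lambda(\Lambda^{-n})^\theta\le2\lambda(r/\delta)^\theta. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:qc}
There is $H$ such that every holonomy is $H$-quasiconformal.
\end{lemma}

\begin{proof}
For $n\ge0$ the map $f^{-n}$ sends $B(f^np,1)$ into $B(p,1)$, and it is $5K$-quasiconformal by \eqref{eq:K}. With $\eta=\eta_{5K}$, Corollary \ref{cor:dist} gives
\begin{equation}\label{eq:zoom}
\frac{d(p,z)}{d(p,w)}\le\eta\Big(\frac{d(f^np,f^nz)}{d(f^np,f^nw)}\Big)
\qquad\text{if } f^nz,f^nw\in\overline B(f^np,1/10),\ w\neq p .
\end{equation}

Let $h$ be a holonomy with $hx=y$, let $w\ne x$ be close to $x$, and put $D=\overline B(x,4d(x,w))$. Let $n$ be the largest integer with $f^nD\subset\overline B(f^nx,1/20)$; it tends to infinity as $w\to x$. By maximality, some $u\in D$ satisfies $d(f^nx,f^nu)\ge1/(20\Lambda)$. Since $d(x,w)/d(x,u)\ge1/4$, inequality \eqref{eq:zoom} at $p=x$ gives
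\[
d(f^nx,f^nw)\ge c:=\frac{\eta^{-1}(1/4)}{20\Lambda}.
\]
If $w$ is close enough to $x$, then \eqref{eq:local} and (P3) show that
\[
d(f^ny,f^nhw)\ge c/2\qquad\text{and}\qquad d(f^ny,f^nhz)\le1/10\quad\text{for all }z\in D.
\]
Now \eqref{eq:zoom} at $p=y$ gives $d(y,hz)\le H\,d(y,hw)$ for all $z\in D$, with $H=\eta(1/(5c))$.
\end{proof}

Combining the two lemmas gives the main estimate. What matters is that it holds on the whole ball, and not only on a smaller concentric one.

\begin{proposition}\label{prop:holder}
There is $C$ such that every holonomy $h:B(x,r)\to B(y,1)$ with $r\le1$ satisfies
\[
d(hx,hz)\le C\,d(x,z)^\theta\qquad\text{for all } z\in B(x,r).
\]
\end{proposition}

\begin{proof}
Consider a ball $B(p,s)\subset B(x,r)$ with $s\le1$, and the compact sphere $S=\{q:d(p,q)=s/10\}$. Let $\rho\in(0,2]$ be the minimum of $d(hp,hq)$ over $q\in S$. The boundary of the open set $h(B(p,s/10))$ lies in $h(S)$, so this open set contains the connected set $B(hp,\rho)$. Lemma \ref{lem:inradius}, applied to $h^{-1}$, gives $\rho\le C_0s^\theta$. By Lemma \ref{lem:qc} and Corollary \ref{cor:dist},
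\begin{equation}\label{eq:step}
d(hp,hq)\le\eta_H(1)\,\rho\le \eta_H(1)\,C_0\,s^\theta\qquad\text{for all } q\in S.
\end{equation}

Given $z\in B(x,r)\setminus\{x\}$, put $s_j=(9/10)^j\,d(x,z)$. On a shortest path from $x$ to $z$, let $p_j$ be the point at distance $s_j$ from $z$. Then $p_0=x$, $p_j\to z$, $d(p_j,p_{j+1})=s_j/10$ and $B(p_j,s_j)\subset B(x,r)$. By \eqref{eq:step} and the continuity of $h$,
\[
d(hx,hz)\le\sum_{j\ge0}d(hp_j,hp_{j+1})\le\frac{\eta_H(1)\,C_0}{1-(9/10)^\theta}\;d(x,z)^\theta. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The two assertions of the theorem are the two propositions below.

\begin{proposition}\label{prop:global}
For all $x\in M$ and $y\in W^s(x)$ there is a holonomy $h_{xy}:W^u(x)\to W^u(y)$ with $h_{xy}(x)=y$.
\end{proposition}

\begin{proof}
Fix $r_0\in(0,1/2]$ with $Cr_0^\theta\le1/2$. Choose points $x=y_0,y_1,\dots,y_m=y$ in $W^s(x)$ with $d^s(y_i,y_{i+1})\le\varepsilon$. We construct holonomies
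\[
h_i:B(x,r_0)\to B(y_i,1/2),\qquad h_i(x)=y_i,
\]
starting with the inclusion $h_0$. Given $h_i$, the holonomy $h_{i+1}=\pi_{y_iy_{i+1}}\circ h_i$ is defined on $B(x,r_0)$, sends $x$ to $y_{i+1}$ and takes values in $B(y_{i+1},1)$. By Proposition \ref{prop:holder} it takes values in $B(y_{i+1},1/2)$, which completes the induction.

So the holonomy from $x$ to $y$ is defined on $B(x,r_0)$, where $r_0$ does not depend on $x$ or $y$. Applying this to $f^{-n}x$ and $f^{-n}y$ and conjugating by $f^n$, we obtain for each $n\ge0$ a holonomy on $B(x,\lambda^nr_0)$ that sends $x$ to $y$. By Lemma \ref{lem:unique} these maps extend one another, and together they define $h_{xy}$.
\end{proof}

\begin{proposition}
Fix $x\in M$. The map
\[
P:W^u(x)\times W^s(x)\to M,\qquad P(z,y)=h_{xy}(z),
\]
is a universal covering, and $W^u$ and $W^s$ lift to the two product foliations. Hence $f$ has global product structure.
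\end{proposition}

\begin{proof}
By Lemma \ref{lem:unique}, $h_{qq}=\mathrm{id}$ and $h_{bb'}\circ h_{qb}=h_{qb'}$ for $b,b'\in W^s(q)$. Moreover, for $y\in W^u(q)$, the map $b\mapsto h_{qb}(y)$ is continuous from $W^s(q)$ to $W^s(y)$. Indeed, the composition rule reduces this to continuity at $b=q$. Conjugating by a power of $f$ reduces it further to the case $y\in B(q,1/2)$, which is covered by (P3).

Let $N\subset M$ be a connected open local product box, and suppose $P(z,y)=q\in N$. Then $q\in W^u(y)$. Product coordinates on $N$ are given by $(a,b)\mapsto h_{qb}(a)$, where $a$ ranges over the unstable plaque of $q$ and $b$ over its stable plaque. Define a continuous map $\sigma:N\to W^u(x)\times W^s(x)$ by
\begin{equation}\label{eq:section}
\sigma\big(h_{qb}(a)\big)=\big(h_{yx}(a),\,h_{qb}(y)\big).
\end{equation}
Then $\sigma(q)=(z,y)$. Also $P\circ\sigma=\mathrm{id}_N$, because the holonomy from $x$ to $h_{qb}(y)$ is $h_{qb}\circ h_{xy}$, by Lemma \ref{lem:unique}.

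Thus every point of $P^{-1}(N)$ lies on a continuous section of $P$ over $N$. Such sections have open images, by invariance of domain. The set where two of them agree is therefore both open and closed in $N$, so their images are equal or disjoint. It follows that $P$ is continuous and that every $N$ is evenly covered. Since $M$ is connected and the leaves are simply connected, $P$ is a universal covering.

Finally, by \eqref{eq:section}, unstable plaques lift into the sets $W^u(x)\times\{y\}$ and stable plaques lift into the sets $\{z\}\times W^s(x)$. These sets are therefore the lifted leaves, and each leaf of the first kind meets each leaf of the second kind in exactly one point.
\end{proof}

\end{document}
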